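\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\la}{\mathbf{l}}
\newcommand{\ra}{\mathbf{r}}

\begin{document}
\title[A short proof of the classification by perfect paths]
{A short proof of the classification of Gorenstein-projective modules over a monomial algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of Chen, Shen and Zhou that perfect paths parameterize the indecomposable non-projective Gorenstein-projective modules over a monomial algebra. It uses neither the structure theorem for second syzygies nor the stable category.
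\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite-dimensional monomial algebra over a field. Gorenstein-projective modules originate in \cite{ABr} and owe their name to \cite{EJ}. They were determined for Nakayama algebras in \cite{Ringel} and for gentle algebras in \cite{Kal}. For monomial algebras the answer is due to Chen, Shen and Zhou \cite[Theorem 4.1]{CSZ}: the assignment $p\mapsto Ap$ is a bijection from the perfect paths to the isoclasses of indecomposable non-projective Gorenstein-projective $A$-modules. For applications, see \cite{DGT, HU, LZ}.

The proof in \cite{CSZ}, which is the only one known to us, has three ingredients. The first is the syzygy theorem of Zimmermann Huisgen \cite[Theorem I]{Zim}, for which see also \cite{But}. It shows that each module in question has the form $Ap$ for some path $p$. The second is that the syzygy functor is an auto-equivalence of the stable category of Gorenstein-projective modules, which makes these modules periodic. The third is a comparison of $pA$ with the dual of $Ap$. It is needed because the path $p$ is not determined by the module $Ap$, and might not be perfect.

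We look for a path among the relations of a module, instead of among its generators. The proof rests on the two evident decompositions
\[\bigoplus_p pA=J^n=\bigoplus_p Ap\]
of a power of the radical $J$, where $p$ runs over the nonzero paths of length $n$. Let $M$ be indecomposable and non-projective. If $M$ embeds into a projective module, the first decomposition produces a relation of $M$ consisting of a single path $p$. If moreover $\Ext_A^1(M,A)=0$, the second one splits this relation off, so that $M\simeq Ae/Ap$ for a vertex idempotent $e$. This time the path is determined by $M$. Taking syzygies is then an injective map from a finite set of paths to itself, and its cycles consist of perfect paths.

Some of the ideas are borrowed. The coefficient argument in Lemma \ref{lem:rigid}, the complex attached to a perfect path, and the use of $\Ext^1$ to compute a right annihilator all appear in \cite[Sections 3 and 4]{CSZ}. We follow Ringel and Zhang \cite[Theorem 1.3]{RZ} in working with the torsionless modules $M$ satisfying $\Ext_A^i(M,A)=0$ for $i\geq 1$, and in deriving periodicity from their finiteness. The splitting step is related to \cite[Lemma 3.1]{RZ}. None of these results is assumed below. The simplification comes from Proposition \ref{prop:split} and its direct proof.

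The paper is arranged as follows. Section 2 fixes the class of modules that we work with. In Section 3, we express perfect pairs by annihilators and obtain the presentation $Ae/Ap$. The classification is proved in Section 4; see Theorem \ref{thm:main}.

We take for granted only the basic properties of projective covers and of $\Ext$, as found in \cite{ARS}.

\section{The Gorenstein-projective modules and torsionless modules}

In this section, we isolate the two properties of a Gorenstein-projective module that will be used.

Let $A$ be a finite-dimensional algebra over a field $k$. Modules are finite-dimensional left modules. A module is \emph{Gorenstein-projective} if it is isomorphic to a cocycle of an acyclic complex $P^\bullet$ of projective modules for which $\Hom_A(P^\bullet,A)$ is acyclic too. A module is \emph{torsionless} if it embeds into a projective module, or equivalently, into a free one.

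We denote by $\mathcal{X}$ the class of indecomposable non-projective torsionless modules $M$ with $\Ext_A^i(M,A)=0$ for all $i\geq 1$. It contains every indecomposable non-projective Gorenstein-projective module. Indeed, such a module embeds into a term of $P^\bullet$, and the preceding terms form a projective resolution of it.

The vanishing of $\Ext^1$ will be used in the following form.
\begin{enumerate}
\item[(E)] If $K$ is a submodule of $P$ with $\Ext^1_A(P/K,A)=0$, then any homomorphism from $K$ to a projective module extends to $P$.
\end{enumerate}

\begin{lem}\label{lem:syz}
Let $K$ be a nonzero proper submodule of an indecomposable projective module $P$.
\begin{enumerate}
\item The module $P/K$ is indecomposable and non-projective.
\item If $P/K$ lies in $\mathcal{X}$ and $K$ is indecomposable, then $K$ lies in $\mathcal{X}$.
\end{enumerate}
\end{lem}

\begin{proof}
The module $P/K$ has a simple top, and $K$ is not a direct summand of $P$. This gives (1). In (2), the module $K$ is torsionless, and $\Ext_A^i(K,A)\simeq\Ext_A^{i+1}(P/K,A)=0$ for $i\geq 1$. If $K$ were projective, its identity map would extend to $P$ by (E), making $K$ a direct summand.
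\end{proof}

\section{Monomial algebras and one-path presentations}

In this section, we recall perfect paths, and show that each module in $\mathcal{X}$ is presented by one generator and one path.

From now on, $A=kQ/I$ is a \emph{monomial algebra}: the quiver $Q$ is finite, and $I$ is an admissible ideal generated by paths. A path $p$ starts at $s(p)$ and terminates at $t(p)$. Writing $e_i$ for the trivial path at a vertex $i$, we compose paths so that $p=e_{t(p)}pe_{s(p)}$. The paths outside $I$ are called \emph{nonzero}. They form a finite basis of $A$, and we say that a nonzero path \emph{occurs} in an element if its coefficient there is not zero.

Let $J$ be the radical of $A$. Its power $J^n$ is spanned by the nonzero paths of length at least $n$. Such a path has exactly one left factor and exactly one right factor of length $n$. Hence we have
\begin{align}\label{equ:two}
\bigoplus_p pA=J^n=\bigoplus_p Ap,
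\end{align}
where $p$ runs over the nonzero paths of length $n$.

For a nonzero path $p$, consider the annihilators
\[\la(p)=\{a\in Ae_{t(p)}\;|\; ap=0\} \quad\mbox{and}\quad \ra(p)=\{a\in e_{s(p)}A\;|\; pa=0\}.\]
Both are spanned by paths, since multiplication by $p$ sends distinct paths to distinct paths or to zero. We have $Ap\simeq Ae_{t(p)}/\la(p)$. In particular, $Ap$ has a simple top and is indecomposable.

\begin{defn}[\cite{CSZ}]\label{defn:perfect}
A pair $(p,q)$ of nonzero nontrivial paths with $s(p)=t(q)$ is \emph{perfect} if
\[\ra(p)=qA\quad\mbox{and}\quad \la(q)=Ap.\]
A path $p$ is \emph{perfect} if there are paths $p=p_1,p_2,\dots,p_{n+1}=p$, with $n\geq 1$, such that each pair $(p_i,p_{i+1})$ is perfect.
\end{defn}

In \cite{CSZ} the two equalities are spelled out on paths: $pq=0$, each nonzero path in $\ra(p)$ has $q$ as a left factor, and each nonzero path in $\la(q)$ has $p$ as a right factor. This is the same condition, because the annihilators are spanned by paths. Note that \emph{each member of a perfect pair determines the other}: $q$ is the unique shortest nonzero path in $\ra(p)$, and $p$ is the unique shortest one in $\la(q)$.

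\begin{lem}\label{lem:rigid}
Let $U\subsetneq Ae_i$ and $V\subsetneq Ae_j$ be submodules spanned by paths. If $Ae_i/U\simeq Ae_j/V$, then $i=j$ and $U=V$.
\end{lem}

\begin{proof}
An isomorphism sends $e_i+U$ to a generator $u+V$ with $u\in e_iAe_j$. Then $u\notin J$, so $i=j$ and $e_i$ occurs in $u$. For a nonzero path $p\in U$, the element $pu$ lies in $V$ and $p$ occurs in it, whence $p\in V$. Thus $U\subseteq V$, and equality holds by symmetry.
\end{proof}

For a nonzero nontrivial path $p$, we put $C_p=Ae_{s(p)}/Ap$. The next result is the main step of the proof.

\begin{prop}\label{prop:split}
Let $M$ be an indecomposable non-projective torsionless module with $\Ext_A^1(M,A)=0$. Then $M\simeq C_p$ for some nonzero nontrivial path $p$.
\end{prop}

\begin{proof}
Write $M=P/K$ with $P$ projective and $0\neq K\subseteq JP$. Let $n\geq 1$ be the largest integer with $K\subseteq J^nP$, and pick $x\in K\setminus J^{n+1}P$. We write
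\[x=\sum_p py_p \quad\mbox{with } y_p\in e_{s(p)}P,\]
where $p$ runs over the nonzero paths of length $n$. Since $M$ embeds into a free module, the first decomposition in (\ref{equ:two}) shows that the sum $\sum_p pM$ of subspaces of $M$ is direct. As $x$ vanishes in $M$, so does each $py_p$. As $x\notin J^{n+1}P$, some $y_p$ lies outside $JP$. We fix such a path $p$, and put $y=y_p$ and $e=e_{s(p)}$. Thus we have
\[y=ey\notin JP\quad\mbox{and}\quad py\in K.\]

Since $P$ is projective, some homomorphism $P\rightarrow A$ sends $y$ outside $J$, and hence to a generator of the right module $eA$. Following it by a right multiplication, we get $f\colon P\rightarrow A$ with $f(y)=e$. We have $f(K)\subseteq J^n$, and the second decomposition in (\ref{equ:two}) provides a projection $J^n\rightarrow Ap$ of left modules. The composite
\[K\stackrel{f}\longrightarrow J^n\longrightarrow Ap\subseteq Ae\]
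sends $py$ to $p$. By (E) it extends to $g\colon P\rightarrow Ae$, so that
\[g(K)\subseteq Ap\quad\mbox{and}\quad pg(y)=p.\]

We now have homomorphisms $C_p\rightarrow M\rightarrow C_p$, the first sending $e+Ap$ to $y+K$ and the second induced by $g$. The equality $pg(y)=p$ forces $g(y)\notin J$, so $g(y)$ generates $Ae$. Hence the composite is surjective, and therefore bijective. So the nonzero module $C_p$ is isomorphic to a direct summand of the indecomposable module $M$.
\end{proof}

\begin{rem}
Before (E) is invoked, the argument shows that $Ap$ is isomorphic to a direct summand of the second syzygy $K$. This is a fragment of the syzygy theorem \cite{Zim, But}, and we claim no novelty for it. The rest of that theorem is not needed.
\end{rem}

Neither the torsionless condition nor the condition on $\Ext^1$ can be omitted from Proposition \ref{prop:split}.

\begin{exm}
Let $A=k\langle \alpha,\beta\rangle/(\alpha,\beta)^2$. The modules $C_\alpha$ and $C_\beta$ have dimension two, so the simple module, which is torsionless, is not among them. Nor is the five-dimensional module $M=A^2/k(\alpha,\beta)$. Each homomorphism $k(\alpha,\beta)\rightarrow A$ is the restriction of a linear combination of the two projections, so $\Ext_A^1(M,A)=0$. The module $M$ has no nonzero free summand, since $\alpha u+\beta v=0$ forces $u,v\in J$. As its syzygy is simple, $M$ is indecomposable.
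\end{exm}

\section{The classification by perfect paths}

In this section, we prove the theorem of Chen, Shen and Zhou.

\begin{thm}[{\cite[Theorem 4.1]{CSZ}}]\label{thm:main}
For a monomial algebra $A$, the assignment $p\mapsto Ap$ is a bijection from the set of perfect paths in $A$ to the set of isoclasses of indecomposable non-projective Gorenstein-projective $A$-modules.
\end{thm}

\begin{proof}
All these modules lie in $\mathcal{X}$. Hence the three statements of Proposition \ref{prop:three} show in turn that the assignment is well defined, injective and surjective.
\end{proof}

\begin{prop}\label{prop:three}
Let $A$ be a monomial algebra.
\begin{enumerate}
\item If $p$ is a perfect path, then $Ap$ is indecomposable, non-projective and Gorenstein-projective.
\item If $q$ and $q'$ are perfect paths with $Aq\simeq Aq'$, then $q=q'$.
\item Each module in $\mathcal{X}$ is isomorphic to $Aq$ for some perfect path $q$.
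\end{enumerate}
\end{prop}

\begin{proof}
(1) Repeating the sequence in Definition \ref{defn:perfect}, we get perfect pairs $(p_m,p_{m+1})$ for all $m\in\mathbb{Z}$, with $p_1=p$. Right multiplication by these paths gives a complex
\[\cdots\longrightarrow Ae_{t(p_m)}\xrightarrow{\;\cdot p_m\;} Ae_{t(p_{m+1})}\xrightarrow{\;\cdot p_{m+1}\;} Ae_{t(p_{m+2})}\longrightarrow\cdots,\]
which $\Hom_A(-,A)$ turns into
\[\cdots\longleftarrow e_{t(p_m)}A\xleftarrow{\;p_m\cdot\;} e_{t(p_{m+1})}A\xleftarrow{\;p_{m+1}\cdot\;} e_{t(p_{m+2})}A\longleftarrow\cdots.\]
The first is acyclic since $\la(p_{m+1})=Ap_m$, and the second since $\ra(p_m)=p_{m+1}A$. So the cocycle $Ap$ is Gorenstein-projective. It is isomorphic to $Ae_{t(p)}/Ap_0$, and Lemma \ref{lem:syz}(1) gives the other two properties.

\vskip 3pt

(2) Take perfect pairs $(p,q)$ and $(p',q')$. Lemma \ref{lem:rigid} gives $\la(q)=\la(q')$, that is, $Ap=Ap'$. Hence $p=p'$, and then $q=q'$.

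\vskip 3pt

(3) Let $\mathbf{S}$ be the finite set of nonzero nontrivial paths $q$ with $C_q\in\mathcal{X}$. By Proposition \ref{prop:split}, each module in $\mathcal{X}$ is isomorphic to $C_p$ for some $p\in\mathbf{S}$.

We claim that for each $q\in\mathbf{S}$, there is a perfect pair $(p,q)$ with $p\in\mathbf{S}$. By Lemma \ref{lem:syz}(2) the module $Aq$ lies in $\mathcal{X}$. So for some $p\in\mathbf{S}$ we have
\[Ae_{t(q)}/\la(q)\simeq Aq\simeq C_p=Ae_{s(p)}/Ap.\]
Lemma \ref{lem:rigid} yields $s(p)=t(q)$ and $\la(q)=Ap$. In particular, $pq=0$ and $qA\subseteq\ra(p)$. Conversely, let $a\in\ra(p)$. Since $\la(q)a=0$, there is a homomorphism $Aq\rightarrow A$ sending $q$ to $a$. By (E), applied to $C_q$, it extends to $h\colon Ae_{s(q)}\rightarrow A$. Then $a=qh(e_{s(q)})$ lies in $qA$, and the claim is proved.

Each member of a perfect pair determines the other, so $q\mapsto p$ is a well-defined injective map $\sigma\colon\mathbf{S}\rightarrow\mathbf{S}$. Since $\mathbf{S}$ is finite, $\sigma$ is a permutation, say of order $n$. For $q\in\mathbf{S}$, the sequence $q=\sigma^n(q),\dots,\sigma(q),q$ shows that $q$ is perfect. Finally, since $\sigma$ is surjective, each module in $\mathcal{X}$ is isomorphic to $C_{\sigma(q)}\simeq Aq$ for some $q\in\mathbf{S}$.
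\end{proof}

\begin{rem}
Statements (1) and (3) also show that every module in $\mathcal{X}$ is Gorenstein-projective. This is known by other means: monomial algebras are weakly Gorenstein \cite{Mar}; compare \cite[Theorem 1.3]{RZ}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ABr} {\sc M. Auslander and M. Bridger}, {\em Stable module theory}, Mem. Amer. Math. Soc. {\bf 94}, 1969.

\bibitem{ARS} {\sc M. Auslander, I. Reiten and S.O. Smal{\o}}, Representation Theory of Artin Algebras, Cambridge Stud. Adv. Math. {\bf 36}, Cambridge Univ. Press, 1995.

\bibitem{But} {\sc M.C.R. Butler}, {\em The syzygy theorem for monomial algebras}, Contemp. Math. {\bf 229} (1998), 111--116.

\bibitem{CSZ} {\sc X.W. Chen, D. Shen and G. Zhou}, {\em The Gorenstein-projective modules over a monomial algebra}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 148} (2018), 1115--1134; arXiv:1501.02978.

\bibitem{DGT} {\sc V. Dotsenko, V. G\'elinas and P. Tamaroff}, {\em Finite generation for Hochschild cohomology of Gorenstein monomial algebras}, arXiv:1909.00487.

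\bibitem{EJ} {\sc E. Enochs and O. Jenda}, {\em Gorenstein injective and projective modules}, Math. Z. {\bf 220} (1995), 611--633.

\bibitem{HU} {\sc T. Honma and S. Usui}, {\em The stable category of Gorenstein-projective modules over a monomial algebra}, arXiv:2407.04912.

\bibitem{Kal} {\sc M. Kalck}, {\em Singularity categories of gentle algebras}, Bull. London Math. Soc. {\bf 47} (2015), 65--74.

\bibitem{LZ} {\sc M. Lu and B. Zhu}, {\em Singularity categories of Gorenstein monomial algebras}, arXiv:1708.00311.

\bibitem{Mar} {\sc R. Marczinzik}, {\em On weakly Gorenstein algebras}, arXiv:1908.04738.

\bibitem{Ringel} {\sc C.M. Ringel}, {\em The Gorenstein projective modules for the Nakayama algebras. I}, J. Algebra {\bf 385} (2013), 241--261.

\bibitem{RZ} {\sc C.M. Ringel and P. Zhang}, {\em Gorenstein-projective and semi-Gorenstein-projective modules}, Algebra Number Theory {\bf 14} (2020), 1--36; arXiv:1808.01809.

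\bibitem{Zim} {\sc B. Zimmermann Huisgen}, {\em Predicting syzygies over monomial relations algebras}, Manuscripta Math. {\bf 70} (1991), 157--182.

\end{thebibliography}

\end{document}
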